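\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{On the HOMFLYPT polynomial of ribbon knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
A \textit{ribbon knot} bounds an immersed disk having only ribbon singularities. Its Alexander polynomial satisfies the \textit{Fox--Milnor condition}, and it has long been asked whether quantum invariants satisfy an analogous condition. We prove that, as far as congruences are concerned, the HOMFLYPT polynomial does not. If a knot with cyclic Alexander module satisfies the Fox--Milnor condition, then in every finite quotient of $\Z[a^{\pm2},z^2]$ its HOMFLYPT polynomial equals that of a ribbon knot with the same Alexander polynomial. When the Alexander polynomial at $e^{\pi i/3}$ is prime to $6$, we determine all the congruences satisfied by the HOMFLYPT polynomial, both for ribbon knots and for arbitrary knots. As an application, we find all the congruences satisfied by the Jones polynomials of ribbon knots with determinant prime to $3$.

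\section{Introduction.}

Fox and Milnor \cite{FM} proved that the Alexander polynomial of a slice knot, and hence of a ribbon knot, has the form $g(t)g(t^{-1})$ with $g\in\Z[t,t^{-1}]$. Terasaka \cite{Te} showed that every such polynomial with $g(1)=1$ occurs for a ribbon knot. No comparable description is known for the quantum invariants of Reshetikhin and Turaev \cite{RT}.

For links there are results in this direction. By a theorem of Eisermann \cite{Ei}, the Jones polynomial of a ribbon link is a multiple of that of the unlink with the same number of components. Suzuki \cite{Su1} proved that the universal $sl_2$ invariant of a ribbon bottom tangle lies in a smaller integral form than the one given by Habiro \cite{Ha}, and deduced divisibility properties of the colored Jones polynomials of ribbon links. Neither theorem restricts ribbon \textit{knots}. The first is empty for one component, and the conclusion of the second holds for every knot \cite{Su2}.

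For knots, Mizuma \cite{Mi} computed the derivative at $-1$ of the Jones polynomial of $1$-fusion ribbon knots. Eisermann \cite[Section 1]{Ei} pointed out that no analogue of the Fox--Milnor condition is known for the Jones polynomial, and that no congruences are known for its higher derivatives at $-1$. The Jones polynomials of some ribbon knots with few singularities were recently listed in \cite{Ak}. In the opposite direction, Ng \cite{Ng} proved that finitely many Vassiliev invariants cannot distinguish a knot with trivial Arf invariant from the ribbon knots. This is the closest earlier result to ours. It concerns the expansion of quantum invariants at the single point $q=1$.

Here we study the HOMFLYPT polynomial, which contains the $sl_N$ invariants of the vector representation for all $N$, modulo an arbitrary ideal of finite index.

\subsection{Main result.}
The HOMFLYPT polynomial is defined by $P(\text{unknot})=1$ and
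\begin{align*}
a^{-1}P(L_+)-aP(L_-)=zP(L_0).
\end{align*}
Set
\begin{align*}
x=a^2,\quad w=z^2,\quad \Lambda=\Z[x,x^{-1},w],\quad \sigma=w+2-x-x^{-1},\quad \omega=e^{2\pi i/3}.
\end{align*}
For a knot $K$, we have $P_K=P_K(x,w)\in\Lambda$. The Conway polynomial is $\nabla_K(w)=P_K(1,w)$, and the Alexander polynomial is $\Delta_K(t)=\nabla_K(t-2+t^{-1})$. We say that $\nabla\in\Z[w]$ satisfies the \textit{Fox--Milnor condition} if $\nabla(t-2+t^{-1})=g(t)g(t^{-1})$ for some $g\in\Z[t,t^{-1}]$ with $g(1)=1$.

The following restrictions on $P_K$ are classical \cite{LM1,LM2,Mu}:
\begin{align}
P_K&\equiv1\pmod\sigma,& P_K(-1,-2)&=(-1)^{\mathrm{Arf}(K)},\label{cl1}\\
P_K(\omega,-1)&=\pm(\sqrt{-3})^{d},& P_K(-1,-1)&=(-2)^{d'/2}.\label{cl2}
\end{align}
Here $d=\dim H_1(\Sigma_2;\Z/3)$ and $d'=\dim H_1(\Sigma_3;\Z/2)$, where $\Sigma_r$ is the $r$-fold cyclic branched cover of $K$.

Our main theorem says that these restrictions and the Fox--Milnor condition are the only ones, as long as $d$ and $d'$ are small. It is proved in Section \ref{proof}.

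\begin{theorem}\label{main}
Let $f\in\Lambda$ satisfy the following conditions.
\begin{itemize}
\item[(1)] $f(1,w)$ satisfies the Fox--Milnor condition.
\item[(2)] $f\equiv1\pmod\sigma$ and $f(-1,-2)=1$.
\item[(3)] $f(\omega,-1)\in\{1,3,\pm\sqrt{-3}\}$ and $f(-1,-1)\in\{1,-2,4\}$.
\end{itemize}
Then, for every ideal $\fa\subset\Lambda$ of finite index, there is a ribbon knot $K$ such that
\begin{align*}
\nabla_K=f(1,w),\qquad P_K\equiv f\pmod\fa.
\end{align*}
\end{theorem}

The polynomial of every ribbon knot satisfies (1) and (2). It also satisfies (3) if $\nabla_K(-1)=\Delta_K(e^{\pi i/3})$ is prime to $6$, and then both values in (3) are $1$ (Lemma \ref{special}). Thus, for every such Alexander polynomial, Theorem \ref{main} gives the exact image in $\Lambda/\fa$ of the set of ribbon knots with that Alexander polynomial.

\begin{corollary}\label{cor}
Let $K$ be a knot satisfying the Fox--Milnor condition. Assume that its Alexander module is cyclic, or that $\nabla_K(-1)$ is prime to $6$. Then, for every ideal $\fa\subset\Lambda$ of finite index, there is a ribbon knot $K'$ with $\Delta_{K'}=\Delta_K$ and $P_{K'}\equiv P_K\pmod\fa$.
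\end{corollary}

This applies to every knot with trivial Alexander polynomial, whether or not it is smoothly slice. For the knots in Corollary \ref{cor}, no congruence for the HOMFLYPT polynomial can obstruct sliceness, and none can exhibit a counterexample to the slice--ribbon conjecture. Some hypothesis of this kind is needed, see Section \ref{exam}.

The method also applies to the problem of characterizing the polynomials of all knots. See \cite[Section 1]{Oh} for this problem, \cite{Kw} for the realization of the coefficient polynomials of $P$, and \cite{EF} for knots whose Jones polynomial is trivial modulo $2^r$.

\begin{theorem}\label{all}
Let $f\in\Lambda$ satisfy $f\equiv1\pmod\sigma$ and
\begin{align*}
f(-1,-2)=\pm1,\quad f(\omega,-1)\in\{\pm1,\pm\sqrt{-3}\},\quad f(-1,-1)\in\{1,-2\}.
\end{align*}
Then, for every ideal $\fa\subset\Lambda$ of finite index, there is a knot $K$ with $P_K\equiv f\pmod\fa$.
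\end{theorem}

These conditions hold for every knot with $\nabla_K(-1)$ prime to $6$, so in that case the list of congruences is again complete.

\subsection{An application to the Jones polynomial.}
The Jones polynomial is $V_K(t)=P_K(t^2,t-2+t^{-1})$. Let $\Phi_m$ denote the $m$th cyclotomic polynomial.

\begin{theorem}\label{jones}
Let $V\in\Z[t,t^{-1}]$, and assume that $V(-1)$ is not divisible by $3$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] Modulo every ideal of finite index in $\Z[t,t^{-1}]$, the polynomial $V$ is congruent to the Jones polynomial of a ribbon knot.
\item[(2)] $V(-1)$ is a square, and $V-1$ is divisible by $\Phi_1^2\Phi_3\Phi_4\Phi_6$.
\end{itemize}
If $V$ is the Jones polynomial of a knot, then (2) holds if and only if $V(-1)$ is a square.
\end{theorem}

In particular, for determinant prime to $3$, the derivatives at $-1$ considered by Eisermann satisfy no congruences other than those forced by (2).

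\begin{remark}
All these results concern congruences. We do not prove that the polynomials in question occur exactly. We also do not treat higher colors, so the corresponding problem for the whole universal $sl_2$ invariant is not solved here.
\end{remark}

\subsection{Organization of the paper.}
Section \ref{top} contains the topological constructions. In Section \ref{alg}, we introduce the ideal $\fc\subset\Lambda$ which encodes the classical restrictions. In Section \ref{wt}, we attach a weight to each tangle that can be inserted into a band of a ribbon knot, and compute the weights we need. Section \ref{proof} proves Theorem \ref{main} and Corollary \ref{cor}, and Section \ref{other} proves Theorems \ref{all} and \ref{jones}. Examples are given in Section \ref{exam}.

\section{Admissible tangles and ribbon knots.}\label{top}
In this section, we describe operations on the bands of a ribbon knot. Links and tangles are oriented and unframed.

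\subsection{Admissible tangles.}
Let $I$ be the tangle in $D^2\times[0,1]$ consisting of two vertical strands $s_1,s_2$ with opposite orientations. A \textit{band tangle} is a tangle with the same oriented endpoints as $I$. Let $E$ be the band tangle consisting of a cup above a cap. Let $\tau$ be the full twist on $s_1,s_2$ whose two crossings are positive. Band tangles are multiplied by stacking.

The \textit{closure} $\hat T$ of a band tangle $T$ is obtained by joining the two top endpoints by a cap and the two bottom endpoints by a cup.

\begin{definition}
A band tangle $T$ is \textit{admissible} if $\hat T$ is the unknot.
\end{definition}

If $T$ is admissible, then $T$ with a cap on top is an unknotted arc. Hence a product of admissible tangles is admissible. The tangles $\tau^k$, $k\in\Z$, are admissible.

A \textit{site} of a link or tangle $K$ is a ball meeting $K$ in a copy of $I$. We write $K_T$ for the result of replacing this copy by $T$, and say that $K_E$ is obtained by \textit{cutting} the site.

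\begin{lemma}\label{rib}
Let $K$ be a knot with a site such that $K_E$ is a ribbon link. If $T$ is admissible, then $K_T$ is a ribbon knot.
\end{lemma}
\begin{proof}
Cutting $K_T$ just above and just below $T$ gives the split union of $K_E$ and $\hat T$. This is a $3$-component ribbon link, and $K_T$ is obtained from it by two fusion bands.
\end{proof}

A \textit{$1$-fusion knot} is a knot with a site such that $K_E$ is the $2$-component unlink. Equivalently, it is a band sum of two disjoint disks, with the site on the band.

\begin{proposition}[Terasaka \cite{Te}]\label{ter}
Every polynomial satisfying the Fox--Milnor condition is the Conway polynomial of a $1$-fusion knot.
\end{proposition}

Indeed, if the band follows a word $u$ in the meridians $\xi,\eta$ of the unlink, then one can take $g=1+(t-1)\,\partial u/\partial\eta$, where the Fox derivative is evaluated at $\xi=\eta=t$. Every Laurent polynomial is such a derivative.

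\subsection{The tangles $C_n$ and $F_n(T)$.}
Add a third vertical strand $s_0$ to the left of $s_1$, oriented oppositely to $s_1$. Let $\Theta$ be the full twist on $s_0,s_1,s_2$ with the same handedness as $\tau$. We use the following fact repeatedly.
\begin{itemize}
\item[$(*)$] If two adjacent strands are joined by a cap above $\Theta^n$, or by a cup below it, then the twisting can be undone by an isotopy.
\end{itemize}

For $n\in\Z$, let $C_n$ be the band tangle obtained from $\Theta^n$ by joining the two ends of $s_0$ by an arc on the left without crossings. We call this the \textit{closing arc}. By $(*)$, the closure $\hat C_n$ is the $2$-component unlink. The tangle $C_0$ is $I$ together with a split circle, and $C_{\pm1}$ is $\tau^{\pm1}$ together with a circle around both strands.

In $C_n$, just below $\Theta^n$, replace a piece of the two strands $s_0,s_1$ by a cup above a cap. By $(*)$, the resulting tangle is isotopic to $I$. Viewed sideways, the new cup and cap form a site of this copy of $I$, and cutting this site gives back $C_n$. For a band tangle $T$, let $F_n(T)$ denote the result of inserting $T$ at this site.

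\begin{lemma}\label{adm}
If $T$ is admissible, then so is $F_n(T)$.
\end{lemma}
\begin{proof}
In the closure of $F_n(T)$, the top cap joins $s_1$ and $s_2$, so the twisting can be undone by $(*)$. What remains is $\hat T$.
\end{proof}

\subsection{The knots $R_n$ and the links $L_n$.}
The pretzel knot of type $(3,-3,k)$ is a $1$-fusion knot whose band is the third column. It is the square knot for $k=0$ and the stevedore knot for $k=1$. In its standard ribbon presentation, the band passes exactly once through each of the two disks $D_1,D_2$.

Take $k=0$ and shrink $D_2$ to a small meridian disk of the band. Then $\partial D_2$, together with the part of the band passing through it, can be put in the form $C_1$, with the end of the band attached to the closing arc. Let $R_n$ be the knot obtained by replacing this $C_1$ by $C_n$. By $(*)$, cutting the band of $R_n$ gives the unlink. Thus $R_n$ is a $1$-fusion knot. We note three cases.
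\begin{itemize}
\item $R_1$ is the square knot.
\item $R_0$ is the unknot, since the circle of $C_0$ bounds a disk which the band does not pass through.
\item $R_{-1}$ is a pretzel knot of type $(3,-3,k)$ with $k$ odd. Indeed, the circle of $C_{-1}$ is again a meridian of the band, but with the opposite orientation. So $R_{-1}$ differs from $R_1$ by an odd number of half twists in the band.
\end{itemize}

Let $L_n$ be the $2$-component link obtained from $R_n$ by inserting $C_{-n}$ into the band, directly on top of $C_n$.

\begin{lemma}\label{Ln}
The link $L_n$ is a ribbon link. It is obtained from the unknot by cutting a site.
\end{lemma}
\begin{proof}
By $(*)$, cutting the band of $L_n$ gives the $3$-component unlink, so $L_n$ is ribbon. Between $\Theta^n$ and $\Theta^{-n}$, the two closing arcs run side by side in opposite directions. A band surgery there joins the two copies of $s_0$. It turns $C_{-n}C_n$ into the tangle obtained by closing $s_0$ in $\Theta^{-n}\Theta^n$, which is $C_0$. Thus it turns $L_n$ into the unknot $R_0$, and the inverse surgery is the cutting of a site of $R_0$.
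\end{proof}

\section{The ring $\Lambda$ and the ideal $\fc$.}\label{alg}
Set $\lambda=w+1$ and $\Phi_3=\Phi_3(x)=x^2+x+1$. Define ideals of $\Lambda$ by
\begin{align*}
J_1=(x+1,\,w+2),\qquad J_2=(\lambda,\,(x+1)\Phi_3),\qquad \fc=(x-1)\,\sigma J_1J_2.
\end{align*}
The ideals $J_1$ and $J_2$ are comaximal. After localizing at a maximal ideal $\fm$, we have
\begin{align}\label{loc}
J_1J_2=J_1\ \text{ if }\lambda\notin\fm,\qquad J_1J_2=J_2\ \text{ if }\lambda\in\fm.
\end{align}

\begin{lemma}\label{ideal}
An element $f\in\Lambda$ lies in $\fc$ if and only if it is divisible by $x-1$ and by $\sigma$, and vanishes at the points $(-1,-2)$, $(\omega,-1)$ and $(-1,-1)$.
\end{lemma}
\begin{proof}
The ``only if'' part is clear. Conversely, $x-1$ and $\sigma$ are distinct primes of $\Lambda$, so $f=(x-1)\sigma g$ with $g\in\Lambda$. The values of $\sigma$ at the three points are $2,2,3$. Hence $g$ vanishes at all three points, which means that $g\in J_1\cap J_2=J_1J_2$.
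\end{proof}

For every $f\in\Lambda$, we have
\begin{align}\label{cong}
f(\omega,-1)\equiv f(1,-1)\pmod{\sqrt{-3}},\qquad f(-1,-1)\equiv f(1,-1)\pmod2.
\end{align}

\begin{lemma}\label{special}
Let $K$ be a knot satisfying the Fox--Milnor condition.
\begin{itemize}
\item[(i)] We have $P_K(-1,-2)=1$.
\item[(ii)] If $\nabla_K(-1)$ is prime to $3$, then $P_K(\omega,-1)=1$.
\item[(iii)] If $\nabla_K(-1)$ is odd, then $P_K(-1,-1)=1$.
\end{itemize}
In particular, if $\nabla_K=1$, then $P_K\in1+\fc$.
\end{lemma}
\begin{proof}
The integer $\nabla_K(-4)=\Delta_K(-1)$ is an odd square. Hence it is congruent to $1$ modulo $8$, the Arf invariant vanishes, and (i) follows from (\ref{cl1}). In (ii), we have $\nabla_K(-1)\equiv\nabla_K(-4)\equiv1\pmod3$. Now (ii) and (iii) follow from (\ref{cl2}) and (\ref{cong}). The last assertion follows from Lemma \ref{ideal}.
\end{proof}

\section{The weights of admissible tangles.}\label{wt}
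In this section, we compute the effect on $P$ of the constructions of Section \ref{top}. Set $\delta=(a^{-1}-a)/z$, the polynomial of the $2$-component unlink.

\subsection{Weights.}
The HOMFLYPT skein module of band tangles over $\mathbb{Q}(a,z)$ has the basis $I,E$, with $E^2=\delta E$ \cite{LM1}. The \textit{weight} $y(T)$ of a band tangle $T$ is the coefficient of $I$ in $T$. Weights multiply under stacking. In terms of the quantum group, $y(T)$ is the scalar by which $T$ acts on the adjoint summand of $V\otimes V^*$.

If $T$ is admissible with weight $y$, then taking closures shows that $T=yI+\delta^{-1}(1-y)E$. Hence, for a link $K$ with a site, we have
\begin{align}\label{ins}
P(K_T)=yP(K)+(1-y)\,\delta^{-1}P(K_E).
\end{align}
In particular, if $K$ is a $1$-fusion knot with $P_K=1+\theta$, then
\begin{align}\label{fus}
P(K_T)=1+y\,\theta.
\end{align}
The skein relation gives $\tau=xI+azE$, so $y(\tau^k)=x^k$. For $T=\tau^k$, the formula (\ref{fus}) is the one behind Kanenobu's examples \cite{Ka}.

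Since $P(\hat C_n)=\delta$, we can write
\begin{align}\label{Cn}
C_n=\delta c_nI+(1-c_n)E.
\end{align}
Set $b_n=1-c_n$, and define $\theta_n\in\sigma\Lambda$ by $P(R_n)=1+\theta_n$.

\subsection{The values of $c_n$ and $\theta_n$.}
\begin{lemma}\label{rec}
Both sequences $u_n=c_n$ and $u_n=\theta_n$ satisfy
\begin{align}\label{cubic}
u_{n+2}=\big(1+x(w+2)\big)u_{n+1}-x(w+2+x)\,u_n+x^2u_{n-1}.
\end{align}
\end{lemma}
\begin{proof}
It suffices to show that (\ref{cubic}) holds for the polynomials $P$ of any family of links obtained by inserting $\Theta^n$ at a fixed place. Indeed, $c_n$ is a fixed linear combination of the polynomials of two such families, and constant sequences satisfy (\ref{cubic}).

We may specialize to the invariant of the vector representation $V$ of $U_q(gl_N)$ for all $N\geq3$, where $w+2=q^2+q^{-2}$ \cite{RT}. The ribbon twist acts on the irreducible module of highest weight $\nu$ by $q^{\kappa(\nu)}$, with $\kappa(\nu)=\sum_i\nu_i(\nu_i+N+1-2i)$. After the correction for the writhe, $\tau$ acts on the adjoint summand of $V\otimes V^*$ by $x=q^{2N\epsilon}$, where $\epsilon=\pm1$ is given by the handedness.

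The module $V\otimes V^*\otimes V$ is a direct sum of irreducible modules with highest weights
\begin{align*}
(1,0,\ldots,0),\qquad(2,0,\ldots,0,-1),\qquad(1,1,0,\ldots,0,-1),
\end{align*}
for which $\kappa=N$, $3N+2$, $3N-2$, respectively. After the correction for the writhe, $\Theta$ acts on these by $q^{\epsilon(\kappa-N)}$, that is, by $1$, $xq^{2\epsilon}$ and $xq^{-2\epsilon}$. Thus
\begin{align*}
(\Theta-1)\big(\Theta^2-x(w+2)\Theta+x^2\big)=0,
\end{align*}
which gives (\ref{cubic}).
\end{proof}

\begin{lemma}\label{cvals}
We have $c_n\in\Lambda$ for all $n$, and
\begin{align*}
&c_0=1,\qquad c_{\pm1}=x^{\pm1}\lambda,\\
&c_2\equiv-x(x+1),\qquad c_{-2}\equiv-x^{-2}(x+1),\qquad b_2\equiv\Phi_3\pmod\lambda.
\end{align*}
\end{lemma}
\begin{proof}
Clearly $c_0=1$. Let $C$ be the tangle $I$ together with a circle around both strands, linking $s_1$ positively and $s_2$ negatively. Apply the skein relation at a crossing of the circle with $s_1$. Changing the crossing leaves a circle around $s_2$ alone, which contributes the factor $x^{-1}\delta-a^{-1}z$. Smoothing the crossing gives $\tau^{-1}$. Hence
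\begin{align*}
y(C)=x(x^{-1}\delta-a^{-1}z)+azx^{-1}=\delta+z(a^{-1}-a)=\delta\lambda.
\end{align*}
The same computation with the roles of the strands exchanged gives the same value for the other orientation of the circle. Thus $c_{\pm1}=x^{\pm1}\lambda$. The remaining assertions follow from (\ref{cubic}), since $w+2\equiv1\pmod\lambda$.
\end{proof}

Set $\gamma_n=\theta_nc_{-n}$, and let $\Gamma\subset\Lambda$ be the ideal generated by $\gamma_{\pm1}$ and $\gamma_{\pm2}$.

\begin{lemma}\label{two}
We have
\begin{itemize}
\item[(i)] $\sigma J_1J_2\subset(b_1c_1,\ b_{-1}c_{-1},\ b_2c_2)$,
\item[(ii)] $\sigma J_1J_2\subset\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
We check each inclusion after localizing at a maximal ideal $\fm$, using (\ref{loc}).

(i) Suppose that $\lambda\notin\fm$. Then $c_{\pm1}$ are units, so the right hand side contains $(b_1,b_{-1})=(\lambda-x,\,x^2-1)$. Modulo this ideal, we have $w+2\equiv x+1$ and $\sigma\equiv x^{-1}(x-1)$. Hence it contains $\sigma J_1$.

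Suppose that $\lambda\in\fm$. Then $b_1$ is a unit, so the right hand side contains $\lambda$. It also contains $b_2c_2$, which is congruent to $-x(x+1)\Phi_3$ modulo $\lambda$. Hence it contains $J_2$.

(ii) The two trefoils have the polynomials $1+x^{\pm1}\sigma$. Their product is $1+\sigma(w+2)$. The stevedore knot and its mirror image have the polynomials $1-\sigma(1+x^{\pm1})$. By (\ref{fus}), full twists in the band multiply $P-1$ by powers of $x$. Therefore
\begin{align*}
\theta_1=\sigma(w+2),\qquad\theta_0=0,\qquad\theta_{-1}=-x^l\sigma(x+1)
\end{align*}
for some $l\in\Z$. It follows that $\Gamma\supset\lambda\sigma J_1$, which proves the assertion if $\lambda\notin\fm$.

Suppose that $\lambda\in\fm$. Then $w+2$ is a unit, so $\lambda\sigma\in\Gamma$. By Lemma \ref{cvals}, we get $(x+1)\theta_{\pm2}\in\Gamma$. By (\ref{cubic}), we have
\begin{align*}
\theta_2\equiv(1+x)\theta_1+x^2\theta_{-1},\qquad x^2\theta_{-2}\equiv\theta_1+x(1+x)\theta_{-1}\pmod{\lambda\sigma}.
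\end{align*}
The determinant of this linear system is $x\Phi_3$. Hence $(x+1)\Phi_3\theta_1\in\Gamma$. Since $\theta_1$ is a unit multiple of $\sigma$, we obtain $\sigma J_2\subset\Gamma$.
\end{proof}

\subsection{The set $Y$ of weights.}
For $n\in\Z$, define $\varphi_n\colon\Lambda\to\Lambda$ by
\begin{align*}
\varphi_n(y)=c_n+b_ny=1+b_n(y-1).
\end{align*}
Let $Y\subset\Lambda$ be the smallest subset which contains $x$ and $x^{-1}$ and is closed under multiplication and under all the maps $\varphi_n$. Note that
\begin{align}\label{one}
y\equiv1\pmod{x-1}\qquad\text{for all }y\in Y.
\end{align}

\begin{proposition}\label{real}
Let $y\in Y$.
\begin{itemize}
\item[(i)] The element $y$ is the weight of an admissible tangle.
\item[(ii)] If $K$ is a $1$-fusion knot with $P_K=1+\theta$, then $1+y\theta$ is the polynomial of a ribbon knot with Conway polynomial $\nabla_K$.
\item[(iii)] For every $n$, the element $1+\gamma_n(1-y)$ is the polynomial of a ribbon knot with Conway polynomial $1$.
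\end{itemize}
\end{proposition}
\begin{proof}
(i) If $T$ is admissible with weight $y$, then
\begin{align*}
F_n(T)=yI+\delta^{-1}(1-y)C_n
\end{align*}
in the skein module. By (\ref{Cn}), its weight is $y+(1-y)c_n=\varphi_n(y)$. The assertion follows from Lemma \ref{adm}.

(ii) This follows from (i), Lemma \ref{rib}, (\ref{fus}) and (\ref{one}).

(iii) By (\ref{Cn}), we have
\begin{align*}
P(L_n)=\delta c_{-n}(1+\theta_n)+(1-c_{-n})\delta=\delta(1+\gamma_n).
\end{align*}
Insert an admissible tangle of weight $y$ at the site of the unknot given by Lemma \ref{Ln}. The result is a ribbon knot by Lemma \ref{rib}. By (\ref{ins}), its polynomial is $y+(1-y)(1+\gamma_n)=1+\gamma_n(1-y)$. By (\ref{one}), its Conway polynomial is $1$.
\end{proof}

Applying Lemma \ref{special} to (iii) with $y=x$, we find that $(x-1)\Gamma\subset\fc$. Together with Lemma \ref{two}\,(ii), this gives
\begin{align}\label{eq}
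\fc=(x-1)\Gamma.
\end{align}

\section{Proof of Theorem \ref{main}.}\label{proof}
In this section, we fix an ideal $\fa\subset\Lambda$ of finite index and set $A=\Lambda/\fa$. Elements of $\Lambda$ and their images in $A$ are denoted by the same letters. The finite ring $A$ is a product of local rings.

The proof has three steps. The first is the following proposition, where $\bar Y$ is the image of $Y$ in $A$.

\begin{proposition}\label{Y}
We have $1+\fc A\subset\bar Y$.
\end{proposition}

The second step treats knots with trivial Alexander polynomial. Let $G\subset\Lambda$ be the set of polynomials of ribbon knots with Conway polynomial $1$, and let $\bar G$ be its image in $A$. Taking connected sums shows that $G$ is closed under multiplication.

\begin{proposition}\label{G}
We have $\bar G=1+\fc A$.
\end{proposition}

In the last step, we find a $1$-fusion knot whose polynomial agrees with $f$ modulo $\fc$, and correct it by means of these two propositions.

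We use two elementary facts. First, since $b_1=1-x(w+1)$, we have $\Lambda=\Z[x,x^{-1},b_1]$. Hence
\begin{align}\label{span}
\text{the elements $b_1^i(x^k-1)$, $i\geq0$, $k\in\Z$, span $(x-1)\Lambda$ over $\Z$.}
\end{align}
The second fact is the following lemma.

\begin{lemma}\label{sum}
If a multiplicatively closed subset of $A$ contains $1+\mathfrak{i}$ and $1+\mathfrak{j}$ for two ideals $\mathfrak{i},\mathfrak{j}$, then it contains $1+\mathfrak{i}+\mathfrak{j}$.
\end{lemma}
\begin{proof}
It suffices to show that $(1+\mathfrak{i})(1+\mathfrak{j})=1+\mathfrak{i}+\mathfrak{j}$ in each local factor of $A$. This is clear if $\mathfrak{i}$ is the unit ideal. Otherwise, for $u\in\mathfrak{i}$ and $v\in\mathfrak{j}$, the element $1+u$ is a unit, and $1+u+v=(1+u)\big(1+(1+u)^{-1}v\big)$.
\end{proof}

\subsection{Proof of Proposition \ref{Y}.}
By Lemmas \ref{two}\,(i) and \ref{sum}, it is enough to prove that
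\begin{align}\label{claim}
1+(x-1)b_nc_nA\subset\bar Y\qquad\text{for each }n.
\end{align}
Write $A=A_0\times A_1$, where $b_n$ is nilpotent in $A_0$ and invertible in $A_1$. Choose $N\geq1$ with $b_n^N=(0,1)$. Then
\begin{align}\label{proj}
\varphi_n^N(y_0,y_1)=(1,y_1).
\end{align}

We first consider $A_1$. Let $Y_1$ be the projection of $\bar Y$ to $A_1$. The maps $\varphi_n$ and $\mu\colon y\mapsto xy$ are permutations of the finite set $A_1$, and they send $Y_1$ into itself. Hence the group they generate preserves $Y_1$. Since
\begin{align*}
\varphi_n(\mu(y))-\mu(\varphi_n(y))=(1-x)c_n,
\end{align*}
this group contains the translation by $(1-x)c_n$. Conjugating by powers of $\mu$, we see that it contains the translations by all elements of $(x-1)c_n\Z[x,x^{-1}]$.

Thus the set $Y_1-1$ contains $0$ and is stable under adding these elements. It is also stable under multiplication by $b_1$, because $\varphi_1$ sends $Y_1$ into itself. Applying these two operations alternately, we obtain $(x-1)c_n$ times any polynomial in $b_1$ with coefficients in $\Z[x,x^{-1}]$. Hence $Y_1\supset1+(x-1)c_nA_1$, and (\ref{proj}) gives
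\begin{align}\label{A1}
\{1\}\times\big(1+(x-1)c_nA_1\big)\subset\bar Y.
\end{align}

We now consider $A_0$. By (\ref{proj}), we have $(x^k,1)=x^k\varphi_n^N(x^{-k})\in\bar Y$. Applying $\varphi_n^j\varphi_1^i$, we get
\begin{align*}
\big(1+b_n^jb_1^i(x^k-1),\,1\big)\in\bar Y\qquad\text{for }j\geq1,\ i\geq0,\ k\in\Z.
\end{align*}
The sets $H_j=1+b_n^j(x-1)A_0$, $j\geq1$, form a descending chain of finite groups which ends with the trivial group. The quotient $H_j/H_{j+1}$ is isomorphic to the additive group $b_n^j(x-1)A_0/b_n^{j+1}(x-1)A_0$. By (\ref{span}), it is generated by the elements above. A nonempty multiplicatively closed subset of a finite group is a subgroup, so
\begin{align}\label{A0}
\big(1+(x-1)b_nA_0\big)\times\{1\}\subset\bar Y.
\end{align}
Multiplying (\ref{A1}) and (\ref{A0}) gives (\ref{claim}). \qed

\subsection{Proof of Proposition \ref{G}.}
By Lemma \ref{special}, we have $\bar G\subset1+\fc A$. We prove the other inclusion.

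By Propositions \ref{real}\,(iii) and \ref{Y}, the set $\bar G$ contains $1+\gamma_n\fc A$ for each $n$. By Lemma \ref{sum}, it contains $1+\Gamma\fc A$. Since $\fc\subset\Gamma$, we obtain
\begin{align}\label{sq}
1+\fc^2A\subset\bar G.
\end{align}

Write $A=A'\times A''$, where $\fc A'$ is nilpotent and $\fc A''=A''$. By Proposition \ref{Y}, we have $(1,x^{-k})\in\bar Y$, and hence $(x^k,1)\in\bar Y$. Applying $\varphi_1^i$ and Proposition \ref{real}\,(iii), we get
\begin{align*}
\big(1-\gamma_nb_1^i(x^k-1),\,1\big)\in\bar G.
\end{align*}
By (\ref{eq}) and (\ref{span}), these elements generate the finite group
\begin{align*}
(1+\fc A')/(1+\fc^2A')\cong\fc A'/\fc^2A'.
\end{align*}
Together with (\ref{sq}), this shows that $\bar G$ contains $(1+\fc A')\times A''=1+\fc A$. \qed

\subsection{The coset of a $1$-fusion knot.}
\begin{lemma}\label{split}
Let $p=1+\theta\in\Lambda$ and $f\in p+\fc$. Then there are $\eta\in\fc A$ and $g\in1+\fc A$ such that $f=(p+\theta\eta)g$ in $A$.
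\end{lemma}
\begin{proof}
We work in each local factor of $A$. If $\theta$ is a unit, take $\eta=(f-p)/\theta$ and $g=1$. Otherwise $p$ is a unit, and we take $\eta=0$ and $g=f/p$.
\end{proof}

\begin{proposition}\label{coset}
Let $K$ be a $1$-fusion knot and $f\in P_K+\fc$. Then there is a ribbon knot $K'$ with $\nabla_{K'}=\nabla_K$ and $P_{K'}\equiv f\pmod\fa$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{split} to $p=P_K$. By Proposition \ref{Y}, there is $y\in Y$ with $y=1+\eta$ in $A$. By Proposition \ref{real}\,(ii), there is a ribbon knot with Conway polynomial $\nabla_K$ whose polynomial is $1+y\theta=p+\theta\eta$ in $A$. By Proposition \ref{G}, there is a ribbon knot with Conway polynomial $1$ whose polynomial is $g$ in $A$. Let $K'$ be their connected sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\nabla=f(1,w)$. By Proposition \ref{ter}, there is a $1$-fusion knot $K_0$ with Conway polynomial $\nabla$. Write $P(K_0)=1+\theta$. Let $K_k$ be the $1$-fusion knot obtained by inserting $\tau^k$ into the band. It has Conway polynomial $\nabla$, and $P(K_k)=1+x^k\theta$.

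By Proposition \ref{coset}, it suffices to find $k$ with $f-P(K_k)\in\fc$. By Lemmas \ref{ideal} and \ref{special}\,(i), we need only match the values at $(\omega,-1)$ and at $(-1,-1)$. The first value depends on $k$ modulo $3$, and the second on $k$ modulo $2$. So we can treat the two points separately.

Consider $(\omega,-1)$. If $\nabla(-1)$ is prime to $3$, then $f(\omega,-1)=1$ by (\ref{cong}), and the values agree by Lemma \ref{special}\,(ii). Otherwise $f(\omega,-1)\in\{3,\pm\sqrt{-3}\}$. In this case, (\ref{cl2}) and (\ref{cong}) show that each of the numbers
\begin{align*}
v_k=1+\omega^k\theta(\omega,-1),\qquad k=0,1,2,
\end{align*}
has the form $\pm(\sqrt{-3})^d$ with $d\geq1$. Hence $\theta(\omega,-1)$ is prime to $\sqrt{-3}$, and the $v_k$ represent the three distinct classes of $\sqrt{-3}\,\Z[\omega]/3\Z[\omega]$. Thus two of them have $d=1$, and these are $\sqrt{-3}$ and $-\sqrt{-3}$. Since $v_0+v_1+v_2=3$, the third is $3$.

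Consider $(-1,-1)$. If $\nabla(-1)$ is odd, then both values are $1$. Otherwise $f(-1,-1)\in\{-2,4\}$. In this case, the two numbers $1\pm\theta(-1,-1)$ are positive powers of $-2$ whose sum is $2$. Hence they are $-2$ and $4$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If the Alexander module of $K$ is cyclic, then $d\leq1$ and $d'\leq2$ in (\ref{cl2}). In both cases of the corollary, (\ref{cl1}), (\ref{cl2}) and Lemma \ref{special} show that $f=P_K$ satisfies the conditions of Theorem \ref{main}.
\end{proof}

\section{Proofs of Theorems \ref{all} and \ref{jones}.}\label{other}

\subsection{Proof of Theorem \ref{all}.}
Set $\nabla=f(1,w)$. Since $f\equiv1\pmod\sigma$, we have $\nabla(0)=1$. By Kondo \cite{Ko} and Sakai \cite{Sa}, there is a knot $K$ with unknotting number at most one and $\nabla_K=\nabla$. Its Alexander module is cyclic, so $P_K$ satisfies the conditions imposed on $f$.

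We compare the special values of $f$ and $P_K$. Write $f=1+\sigma h$. Then $f(-1,-2)=1+2h(-1,-2)$, and $h(-1,-2)$ is congruent modulo $2$ to $h(1,0)$, the coefficient of $w$ in $\nabla$. Thus the sign $f(-1,-2)$ is determined by $\nabla$, and $f(-1,-2)=P_K(-1,-2)$. By (\ref{cong}), the values at $(-1,-1)$ agree, and the values at $(\omega,-1)$ agree up to complex conjugation. Replacing $K$ by its mirror image if necessary, we obtain $f\in P_K+\fc$ from Lemma \ref{ideal}.

The knot $K$ has a site such that $K_{\tau^\epsilon}$ is the unknot, for some $\epsilon=\pm1$. Write $P_K=1+\theta$. If $T$ is admissible with weight $y\in Y$, then (\ref{ins}), applied to $\tau^\epsilon$ and to $T$, gives
\begin{align*}
P(K_T)=P_K+\theta\,\frac{y-1}{1-x^\epsilon}.
\end{align*}
By the Artin--Rees lemma, we have $\fa^m\cap(x-1)\Lambda\subset(x-1)\fa$ for some $m$, and $\fa^m$ has finite index. Let $\eta\in\fc$. By Proposition \ref{Y} applied to $\Lambda/\fa^m$, there is $y\in Y$ with $y-1\equiv(1-x^\epsilon)\eta\pmod{\fa^m}$. By (\ref{one}), it follows that $P(K_T)\equiv P_K+\theta\eta\pmod\fa$.

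Now choose $\eta$ and $g$ as in Lemma \ref{split}, and take the connected sum of $K_T$ with a knot realizing $g$, which exists by Proposition \ref{G}. \qed

\subsection{Proof of Theorem \ref{jones}.}
In this subsection, the $\Phi_m$ are polynomials in $t$. Under the specialization $x=t^2$, $w=t-2+t^{-1}$, we have
\begin{align*}
\sigma=-t^{-2}\Phi_1^2\Phi_3,\qquad w+2=t^{-1}\Phi_4,\qquad\lambda=t^{-1}\Phi_6.
\end{align*}
The values $t=i$ and $t=e^{\pi i/3}$ correspond to the points $(-1,-2)$ and $(\omega,-1)$.

Let $K$ be a knot such that $V_K(-1)=\Delta_K(-1)$ is a square prime to $3$. The proof of Lemma \ref{special}\,(i) and (ii) uses only this hypothesis. Together with (\ref{cl1}), it shows that $V_K-1$ is divisible by $\Phi_1^2\Phi_3\Phi_4\Phi_6$. This proves the last assertion of the theorem.

Assume (1). For $m\geq1$, take a ribbon knot $K$ with $V_K\equiv V$ modulo the ideal generated by $3m$ and $\Phi_1^2\Phi_2\Phi_3\Phi_4\Phi_6$. Then $V_K(-1)$ is a square prime to $3$. Hence $V(-1)$ is a square modulo $m$, and $V-1$ is divisible by $\Phi_1^2\Phi_3\Phi_4\Phi_6$ modulo $m$. Since $m$ is arbitrary, (2) follows.

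Assume (2), and write $V(-1)=r^2$. Then $r$ is odd, since $V(-1)\equiv V(1)=1\pmod2$. For $k\in\Z$, set
\begin{align*}
g_k(t)=1+\tfrac{1-r}{2}(t-1)+k(t-1)^2(t+1).
\end{align*}
By Proposition \ref{ter}, there is a $1$-fusion knot $K_k$ with Alexander polynomial $\Delta_k=g_k(t)g_k(t^{-1})$. We have $\Delta_k(-1)=r^2$, so $V-V_{K_k}$ is divisible by $\Phi_1^2\Phi_2\Phi_3\Phi_4\Phi_6$. The second derivative of this product at $t=1$ is $24$. Hence $V''(1)-V_{K_0}''(1)\in24\Z$.

On the other hand, $\Delta_k''(1)=\Delta_0''(1)+8k$, and $V_K''(1)=-3\Delta_K''(1)$ for every knot $K$. Thus we can choose $k$ so that $V-V_{K_k}$ is divisible by
\begin{align*}
\Pi=\Phi_1^3\Phi_2\Phi_3\Phi_4\Phi_6.
\end{align*}
The elements $(x-1)\sigma\lambda(w+2)$ and $(x-1)\sigma\lambda(x+1)$ of $\fc$ specialize to $-t^{-4}\Pi$ and $-t^{-3}\Pi$. Multiplying them by powers of $x$, we see that the image of $\fc$ contains $\Pi\,\Z[t,t^{-1}]$. Hence $V$ is the specialization of an element of $P(K_k)+\fc$. The inverse image in $\Lambda$ of an ideal of finite index has finite index, so Proposition \ref{coset} gives (1). \qed

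\section{Examples.}\label{exam}
The simplest knot in Proposition \ref{real}\,(iii) is given by $n=1$ and $y=x$. Its polynomial is
\begin{align*}
1+x^{-1}(1-x)\,\sigma\,(w+1)(w+2).
\end{align*}
For comparison, the Kinoshita--Terasaka knot \cite{KT} and its mirror image have the polynomials $1+(1-x^{\pm1})\,\sigma\,(w+1)(w+2)$.

The positive untwisted Whitehead double of the positive trefoil has trivial Alexander polynomial and is not smoothly slice \cite{Ru}. By Corollary \ref{cor}, in every finite quotient of $\Lambda$ its HOMFLYPT polynomial is that of a ribbon knot with trivial Alexander polynomial.

Let $\fm\subset\Lambda$ be a maximal ideal which does not contain $\fc$. Then $\fc+\fm^k=\Lambda$ for every $k$. By Proposition \ref{G}, there is a ribbon knot with trivial Alexander polynomial whose HOMFLYPT polynomial lies in $\fm^k$. If $\fm\supset\fc$, there is no such knot for $k\geq1$, by Lemma \ref{special}. Thus, over finite fields, the zeros of the HOMFLYPT polynomials of these knots fill exactly the complement of the zero set of $\fc$.

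\begin{remark}
Corollary \ref{cor} fails without a hypothesis beyond the Fox--Milnor condition. The granny knot $K$ has $\nabla_K=(w+1)^2$, which satisfies this condition, and $P_K(\omega,-1)=-3$. A ribbon knot $K'$ with the same Conway polynomial has determinant $9$, so $d\in\{1,2\}$ in (\ref{cl2}). If $d=2$, then the linking form on $H_1(\Sigma_2)=(\Z/3)^2$ is metabolic, and hence isomorphic to that of the square knot. Since the value at $(\omega,-1)$ is determined by the linking form \cite{Li,JL}, we then have $P_{K'}(\omega,-1)=3$. In either case, $P_{K'}\not\equiv P_K$ modulo the ideal $(9,\,w+1,\,x^2+x+1)$. This obstruction is again a classical one. We do not know the complete list of congruences when $d$ or $d'$ is large.
\end{remark}

\end{document}
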